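\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Generic Abelian Covers are $\mu$-Ordinary at Every Good Prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Newton polygon of a generic abelian cover of curves in every characteristic prime to the degree of the cover. It is always the $\mu$-ordinary polygon, the lowest one that the group action allows. This removes the restrictions on the characteristic and on the number of branch points from theorems of Bouw and of Lin, Mantovan and Singal. For large primes we further show that a single generic branch point suffices for all characters ramified at that point, with the base curve and the other branch points arbitrary.
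\end{abstract}

\section{Introduction}

Let $G$ be a finite abelian group of exponent $m$, and let $k$ be an algebraically closed field of characteristic $p>0$, where $p\nmid m$. A \emph{$G$-cover} over a field $K\supseteq k$ is a smooth, projective, geometrically connected curve $Y$ with a faithful action of $G$. We write $X=Y/G$, and we let $g$ be the genus of $X$ and $r$ the number of geometric branch points. When $2g-2+r>0$, such covers are parametrized by a Hurwitz stack of dimension $3g-3+r$. A cover at the generic point of an irreducible component of this stack is called \emph{generic}.

While the generic curve of a given genus is ordinary, a generic cover usually is not. For a character $\chi\colon G\to k^\times$, let $h(\chi)$ and $c(\chi)$ be the dimensions of the $\chi$-eigenspaces of $H^1_{\mathrm{dR}}(Y)$ and $H^1(Y,\mathcal{O}_Y)$. These numbers depend only on $g$ and the ramification data. Frobenius sends the $\chi$-eigenspace to the $\chi^p$-eigenspace, so the $p$-rank of $Y$ is at most
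\begin{align}\label{bound} B=\sum_\chi \min_{i\geq 0} c\big(\chi^{p^i}\big). \end{align}

This bound has a refinement for the whole Newton polygon. Let $f$ be the size of the orbit $\{\chi,\chi^p,\chi^{p^2},\dots\}$. The orbit contributes slopes $\lambda_1(\chi)\leq\dots\leq\lambda_{h(\chi)}(\chi)$ to the Newton polygon of $Y$, each repeated $f$ times. We say that $Y$ is \emph{$\mu$-ordinary at $\chi$} if
\begin{align}\label{slopes} \lambda_j(\chi)=\frac{1}{f}\,\#\left\{0\leq i<f : c\big(\chi^{p^i}\big)<j\right\} \qquad\text{for } 1\leq j\leq h(\chi), \end{align}
and that $Y$ is \emph{$\mu$-ordinary} if this holds for all $\chi$. No cover has a lower polygon (see \cite{RR}), and a $\mu$-ordinary cover has $p$-rank $B$. The $\mu$-ordinary locus is dense in the Shimura variety attached to the family \cite{Wed}. However, the Jacobians of the covers generally form a subvariety of large codimension there, so density does not show that any of them is $\mu$-ordinary.

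The question of whether these bounds are attained goes back to Bouw \cite{Bouw}. For cyclic covers of $\mathbb{P}^1$, she proved that the generic $p$-rank is $B$ if $p\geq m(r-3)$, if $p\equiv\pm1\pmod m$, or if $r\leq 4$. Li, Mantovan, Pries and Tang \cite{LMPT} built infinite sequences of $\mu$-ordinary families by clutching. Lin, Mantovan and Singal \cite{LMS} proved that a generic abelian cover of $\mathbb{P}^1$ is $\mu$-ordinary when $r\leq 5$ and $p$ is sufficiently large. For unramified covers the $\mu$-ordinary polygon is the ordinary one, and Nakajima \cite{Nak} and Zhang \cite{Zhang} showed that it is attained. To our knowledge the general case has remained open, even for the $p$-rank. We settle it in Section \ref{computation}.

\begin{theorem*}[Theorem \ref{main}] For every $g$, every $r$, and every prime $p\nmid |G|$, a generic $G$-cover is $\mu$-ordinary. In particular, its $p$-rank is $B$. \end{theorem*}

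\noindent For large primes, much less than a generic cover is needed. This is shown in Section \ref{onepoint}.

\begin{theorem*}[Theorem \ref{moving}] Suppose that $p\geq m(2g+r-3)$. Fix any base curve and any $r-1$ distinct branch points over $k$, and let the last branch point be generic. Then the cover is $\mu$-ordinary at every character that is ramified at the last point. \end{theorem*}

The large prime results of \cite{Bouw} and \cite{LMS} come from locating surviving monomials in explicit Hasse--Witt matrices. We use the Gauss--Manin connection instead. The subspaces produced by iterating Frobenius are horizontal. If one of them were in special position relative to the Hodge filtration, then two nonzero differentials on $Y$ would have zero product.

Several ingredients of this argument have appeared in other settings. Igusa \cite{Igusa} used a differential equation to control the Hasse invariant, and Ogus \cite{Ogus} extended this to Calabi--Yau families. In characteristic zero, Landesman and Litt \cite{LL} constrain horizontal subspaces through the multiplication of differentials. Divided exterior powers of Frobenius are used by Goldring and Nicole \cite{GN} to construct the $\mu$-ordinary Hasse invariant.

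\section{The Cohomology of an Abelian Cover}\label{cohomology}

This section fixes notation and records the standard facts that we use. Throughout, $K$ is a finitely generated extension of $k$, and $\pi\colon Y\to X$ is a $G$-cover over $K$. Derivations of $K$ are always $k$-linear.

\subsection{Eigenspaces}

Write $H=H^1_{\mathrm{dR}}(Y/K)$, and let $E=H^0(Y,\Omega^1_{Y/K})\subseteq H$ be the Hodge subspace, so that $H/E=H^1(Y,\mathcal{O}_Y)$. A subscript $\chi$ denotes the subspace on which $G$ acts through $\chi$. The cup product $\langle\cdot,\cdot\rangle$ is $G$-invariant, and $E$ is its own orthogonal complement. Hence $H_\chi$ is dual to $H_{\chi^{-1}}$, and the annihilator of $E_\chi$ is $E_{\chi^{-1}}$.

Let $Q$ be a geometric point of $Y$ over $P$, with ramification index $e$, and let $a$ be a nonzero rational function with character $\chi$. The fractional part of $\ord_Q(a)/e$ depends only on $P$ and $\chi$, and we call it $\alpha_P(\chi)$. It is nonzero exactly when $\chi$ is nontrivial on the inertia group at $P$. In that case we say $\chi$ is \emph{ramified} at $P$. The line bundle $(\pi_*\mathcal{O}_Y)_\chi$ has degree $-\sum_P\alpha_P(\chi)$, so Riemann--Roch gives
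\begin{align}\label{cw} c(\chi)=g-1+\sum_P\alpha_P(\chi) \qquad\text{for } \chi\neq 1. \end{align}
Moreover $c(1)=g$, and $h(\chi)=c(\chi)+c(\chi^{-1})$ for all $\chi$.

\subsection{Properties of the Gauss--Manin connection}

A derivation $D$ of $K$ acts on $H$ by the Gauss--Manin connection $\nabla_D$ (see \cite{KO}). This operator commutes with $G$ and satisfies the product rule for the cup product. The derivation also has a Kodaira--Spencer class $\kappa(D)\in H^1(Y,T_Y)^G$. The map $E\to H/E$ induced by $\nabla_D$ is the cup product with $\kappa(D)$ (Section 1.4 in \cite{KatzAlg}). Thus, for $\omega,\eta\in E$,
\begin{align}\label{ks} \langle\nabla_D\omega,\eta\rangle=\pm\big(\kappa(D),\,\omega\eta\big), \end{align}
where the right side is the Serre pairing of $H^1(Y,T_Y)$ with $H^0(Y,(\Omega^1_{Y/K})^{\otimes 2})$.

\begin{definition} The cover is \emph{versal} if the classes $\kappa(D)$ span $H^1(Y,T_Y)^G$. \end{definition}

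\begin{remark}\label{genericversal} Since $p\nmid|G|$, the Hurwitz stack is a smooth Deligne--Mumford stack with tangent space $H^1(Y,T_Y)^G$ (see \cite{BR}). A generic cover, taken over the function field of a connected \'etale chart, is therefore versal. \end{remark}

For a $K$-vector space $U$, let $U^{(p)}$ be its base change along the $p^{\text{th}}$ power map of $K$. We give it the canonical connection $\nabla_D(a\otimes u)=D(a)\otimes u$. The Frobenius and Verschiebung isogenies of the Jacobian induce $K$-linear maps
$$F\colon (H_\chi)^{(p)}\to H_{\chi^p}, \qquad V\colon H_{\chi^p}\to (H_\chi)^{(p)},$$
which satisfy
\begin{align}\label{exact} \ker F=\im V=(E_\chi)^{(p)}, \qquad \ker V=\im F \end{align}
(see \cite{Oda}). In particular $\dim\ker V=c(\chi)$ and $h(\chi^p)=h(\chi)$. The Gauss--Manin connection is functorial and compatible with base change, so both $F$ and $V$ commute with every $\nabla_D$.

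\subsection{Slopes}

Let $\overline{K}$ be an algebraic closure of $K$, let $W$ be its ring of Witt vectors, and let $\sigma$ be the Frobenius of $W$. The crystalline cohomology $M=H^1_{\mathrm{cris}}(Y_{\overline K}/W)$ is a free $W$-module with $M/pM=\overline{K}\otimes_K H$. It carries a $\sigma$-linear operator $\Phi$ and a $\sigma^{-1}$-linear operator $\Psi$, with $\Phi\Psi=\Psi\Phi=p$. Modulo $p$, they are determined by $\Phi(u)=F(1\otimes u)$ and $1\otimes\Psi(u)=V(u)$.

Teichm\"uller lifts of the characters give a decomposition $M=\bigoplus_\chi M_\chi$, with $\Phi M_\chi\subseteq M_{\chi^p}$. If the orbit of $\chi$ has size $f$, then the slopes of $\Phi^f$ on $M_\chi$ are the numbers $f\lambda_j(\chi)$.

\begin{remark}[Section 1.3 in \cite{KatzSlope}]\label{slopefacts} Consider an injective $\sigma^f$-linear operator on a finite free $W$-module. The least slope of its $j^{\text{th}}$ exterior power is the sum of its $j$ smallest slopes. Its own least slope is zero if and only if it is not nilpotent modulo $p$. \end{remark}

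\section{Transversality of Horizontal Subspaces}\label{transversality}

\begin{definition} A $K$-subspace $U\subseteq H_\chi$ is \emph{horizontal} if $\nabla_DU\subseteq U$ for all derivations $D$. It is \emph{transversal} if $U\cap E_\chi=0$ or $U+E_\chi=H_\chi$. \end{definition}

By counting dimensions, a transversal subspace satisfies the first condition when $\dim U\leq c(\chi)$, and the second when $\dim U\geq c(\chi)$. We write $U^\perp\subseteq H_{\chi^{-1}}$ for the annihilator of $U$. It is horizontal whenever $U$ is.

\begin{lemma}\label{orthogonal} Suppose $U\subseteq H_\chi$ is horizontal but not transversal. Then $S=U\cap E_\chi$ and $S'=U^\perp\cap E_{\chi^{-1}}$ are both nonzero, and $\langle\nabla_D\omega,\eta\rangle=0$ for all $\omega\in S$, all $\eta\in S'$, and all $D$. \end{lemma}

\begin{proof} The space $S$ is nonzero by assumption. The space $S'$ is the annihilator of the proper subspace $U+E_\chi$, so it is nonzero too. The pairing vanishes because $\nabla_D\omega\in U$ and $\eta\in U^\perp$. \end{proof}

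\begin{proposition}\label{key} If the cover is versal, then every horizontal subspace of every $H_\chi$ is transversal. \end{proposition}

\begin{proof} Suppose not, and choose nonzero $\omega\in S$ and $\eta\in S'$ as in Lemma \ref{orthogonal}. Their characters are inverse to each other, so the quadratic differential $\omega\eta$ is $G$-invariant. By Equation \ref{ks} and versality, it pairs to zero with all of $H^1(Y,T_Y)^G$. Since $|G|$ is invertible in $K$, the Serre pairing remains perfect on $G$-invariants. Hence $\omega\eta=0$. This is impossible, as $Y$ is an integral curve. \end{proof}

We now use Frobenius to pass in the other direction, from transversal subspaces to horizontal ones.

\begin{definition} For a transversal subspace $U\subseteq H_\chi$, define its \emph{successor} to be the following subspace of $H_{\chi^p}$:
$$U^+=\begin{cases} F\big(U^{(p)}\big) & \text{if } \dim U\leq c(\chi),\\ V^{-1}\big(U^{(p)}\big) & \text{if } \dim U>c(\chi).\end{cases}$$ \end{definition}

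\begin{lemma}\label{successor} If $U$ is transversal, then $U^+$ is horizontal and $\dim U^+=\dim U$. \end{lemma}

\begin{proof} For any subspace $U$, the space $U^{(p)}$ is stable under the canonical connection. As $F$ and $V$ commute with the connections, $U^+$ is horizontal.

Put $j=\dim U$ and $c=c(\chi)$. If $j\leq c$, then $U\cap E_\chi=0$, and $F$ is injective on $U^{(p)}$ by Equation \ref{exact}. If $j>c$, then $\dim(U\cap E_\chi)=j-c$. In this case $V$ maps $U^+$ onto $(U\cap E_\chi)^{(p)}$, with a kernel of dimension $c$. \end{proof}

\section{Computation of the Newton Polygon}\label{computation}

\subsection{Exterior powers}

Successors describe the leading $p$-adic term of an exterior power of $\Phi$. In the next lemma, subspaces of $H$ are extended to $\overline{K}$ without a change of notation.

\begin{lemma}\label{wedge} Let $1\leq j\leq h(\chi)$ and $c=c(\chi)$. The operator
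$$\varphi_{\chi,j}=p^{-\max(0,\,j-c)}\,{\textstyle\bigwedge^j}\Phi$$
maps $\bigwedge^jM_\chi$ into $\bigwedge^jM_{\chi^p}$. If $U\subseteq H_\chi$ is transversal of dimension $j$, then the reduction of $\varphi_{\chi,j}$ modulo $p$ sends a generator of $\bigwedge^jU$ to a generator of $\bigwedge^jU^+$. \end{lemma}

\begin{proof} Choose a basis of $M_\chi$ in which all but $c$ of the vectors reduce into $E_\chi$. The images of these vectors under $\Phi$ are divisible by $p$. Any $j$ distinct basis vectors include at least $j-c$ of them, which proves the first claim.

For $j\leq c$, the second claim follows from the injectivity of $F$ on $U^{(p)}$. Suppose then that $j>c$. Choose $u_1,\dots,u_j\in M_\chi$ reducing to a basis of $U$, such that $u_{c+1},\dots,u_j$ reduce to a basis of $U\cap E_\chi$. For $i>c$ write $\Phi u_i=pw_i$. Applying $\Psi$ and cancelling $p$ gives $\Psi w_i=u_i$. Now
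$$\varphi_{\chi,j}(u_1\wedge\dots\wedge u_j)=\Phi u_1\wedge\dots\wedge\Phi u_c\wedge w_{c+1}\wedge\dots\wedge w_j.$$
The vectors $u_1,\dots,u_c$ reduce to a basis of $H_\chi/E_\chi$. So the first $c$ factors on the right reduce to a basis of $\im F=\ker V$. The reductions of the other factors are mapped by $V$ to a basis of $(U\cap E_\chi)^{(p)}$. The $j$ factors therefore reduce to a basis of $U^+$. \end{proof}

\begin{proposition}\label{criterion} Suppose that for all $i\geq0$, every horizontal subspace of $H_{\chi^{p^i}}$ is transversal. Then $Y$ is $\mu$-ordinary at $\chi$. \end{proposition}

\begin{proof} Write $\chi_i=\chi^{p^i}$, let $f$ be the size of the orbit, and fix $1\leq j\leq h(\chi)$. Choose any transversal subspace $U_0\subseteq H_\chi$ of dimension $j$. It need not be horizontal. Given a transversal $U_i\subseteq H_{\chi_i}$, set $U_{i+1}=U_i^+$. This subspace is horizontal by Lemma \ref{successor}, and so it is transversal by hypothesis. We obtain an infinite sequence $U_0,U_1,U_2,\dots$ of transversal subspaces of dimension $j$.

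On $\bigwedge^jM_\chi$ we have $\bigwedge^j\Phi^f=p^{b_j}\psi$, where
$$b_j=\sum_{i=0}^{f-1}\max\big(0,\,j-c(\chi_i)\big), \qquad \psi=\varphi_{\chi_{f-1},j}\circ\dots\circ\varphi_{\chi_0,j}.$$
By Lemma \ref{wedge}, the operator $\psi$ is integral, and modulo $p$ its $n^{\text{th}}$ power sends a generator of $\bigwedge^jU_0$ to a generator of $\bigwedge^jU_{nf}$. Hence $\psi$ is not nilpotent modulo $p$. Remark \ref{slopefacts} then gives
$$f\big(\lambda_1(\chi)+\dots+\lambda_j(\chi)\big)=b_j.$$
This holds for every $j$. Taking $b_0=0$, we have $b_j-b_{j-1}=\#\{0\leq i<f: c(\chi_i)<j\}$, and Equation \ref{slopes} follows. \end{proof}

\begin{theorem}\label{main} Every versal $G$-cover, and in particular every generic $G$-cover, is $\mu$-ordinary and has $p$-rank $B$. \end{theorem}

\begin{proof} Combine Remark \ref{genericversal} with Propositions \ref{key} and \ref{criterion}. The $p$-rank is the multiplicity of the slope zero. By Equation \ref{slopes}, we have $\lambda_j(\chi)=0$ exactly when $j\leq\min_ic(\chi^{p^i})$. Summing over $\chi$ gives Equation \ref{bound}. \end{proof}

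\begin{remark} The Newton polygon of a family agrees with the generic one on a dense open set (Theorem 2.3.1 in \cite{KatzSlope}). Every component of the Hurwitz stack therefore contains $\mu$-ordinary covers defined over $\overline{\mathbb{F}}_p$.

Moonen has shown that a $p$-divisible group with an action of an unramified extension of $\mathbb{Z}_p$ is $\mu$-ordinary if and only if its $p$-torsion is of the type that he calls $[p]$-ordinary (Theorem 1.3.7 in \cite{Moo}). Applying this to each factor of $\mathbb{Z}_p[G]$, we see that the bound on the Ekedahl--Oort type studied in \cite{LMS} is also always attained. \end{remark}

\subsection{Cyclic covers of the line}

Consider the cover $y^m=\prod_{s=1}^r(x-t_s)^{a_s}$, where $r\geq3$, $0<a_s<m$, $m\mid\sum_sa_s$, and $\gcd(m,a_1,\dots,a_r)=1$. Take $K=k(t_1,\dots,t_r)$, with the $t_s$ indeterminates. Deformations of a tame cover correspond to deformations of its pointed base, so this cover is versal. If $\chi$ is the character of $y$, then Equation \ref{cw} reads
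$$c(\chi^n)=-1+\sum_{s=1}^r\left\{\frac{na_s}{m}\right\} \qquad\text{for } m\nmid n,$$
where braces denote the fractional part.

\begin{example} Take $m=7$, $p=2$, and $(a_s)=(1,1,1,1,1,2)$. This family has genus $12$, and it satisfies none of the conditions quoted above from \cite{Bouw} and \cite{LMS}. Every nontrivial character has $h=4$. There are two orbits of such characters:
$$\begin{array}{c|c|c} n & c(\chi^n) & \lambda_1,\dots,\lambda_4\\ \hline 1,2,4 & 0,1,2 & 1/3,\ 2/3,\ 1,\ 1\\ 3,6,5 & 2,4,3 & 0,\ 0,\ 1/3,\ 2/3 \end{array}$$
The generic member thus has slopes $0$, $1/3$, $2/3$ and $1$, each with multiplicity six. \end{example}

The statement about the $p$-rank can be phrased entirely in terms of the coefficients of a product of linear forms.

\begin{corollary} Let $q$ be a power of $p$ and $r\geq3$. Let $a_1,\dots,a_r$ be integers with $0<a_s<q-1$ and $\sum_sa_s=(c+1)(q-1)$, and write $\prod_s(x-t_s)^{a_s}=\sum_nA_nx^n$. Over $\mathbb{F}_p(t_1,\dots,t_r)$, the matrix $(A_{qv-u})_{1\leq u,v\leq c}$ has rank
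$$-1+\min_{i\geq0}\sum_{s=1}^r\left\{\frac{p^ia_s}{q-1}\right\}.$$ \end{corollary}

\begin{proof} Let $Y$ be the smooth model of a component of $y^{q-1}=\prod_s(x-t_s)^{a_s}$, and let $\chi$ be the character of $y$. The \v{C}ech classes $y/x^v$ with $1\leq v\leq c$ form a basis of $H^1(Y,\mathcal{O}_Y)_\chi$. In this basis, the given matrix represents the $q^{\text{th}}$ power map. That map factors through each $H^1(Y,\mathcal{O}_Y)_{\chi^{p^i}}$, so its rank is at most $\min_ic(\chi^{p^i})$. The rank of its high iterates is the number of $j$ with $\lambda_j(\chi)=0$, and by Theorem \ref{main} this is the same minimum. \end{proof}

\section{Covers with One Moving Branch Point}\label{onepoint}

Let $X_0$ be any smooth, projective, connected curve of genus $g$ over $k$. Let $K$ be a finite separable extension of $k(X_0)$, and put $X=X_0\times_kK$. The inclusion $k(X_0)\subseteq K$ defines a point $P\in X(K)$. In this section, $Y\to X$ is a $G$-cover branched at $P$ and at points $P_1,\dots,P_{r-1}\in X_0(k)$, with ramification indices $e$ and $e_1,\dots,e_{r-1}$. After a separable extension of $K$, we may assume that all ramification points are $K$-rational.

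Up to scaling, $K$ has only one derivation, so Proposition \ref{key} does not apply in general. We will replace it with a local calculation at $P$.

Choose a separating element $x\in k(X_0)$. Regard it as a function on $X$, and let $t=x(P)\in K$. Then $x-t$ is a local parameter at $P$. Let $D$ be the derivation of $K$ with $Dt=1$. We extend $D$ to $K(X)$ by letting it kill the functions pulled back from $X_0$, and then extend it uniquely to $K(Y)$. Let $\theta=\partial/\partial x$, a $K$-linear derivation of $K(Y)$. Both $D$ and $\theta$ commute with $G$.

\begin{lemma}\label{local} At each point $Q$ over $P$, the derivation $D+\theta$ does not decrease $\ord_Q$. Further, let $\omega=a\,\mathrm{d}x$ and $\eta=b\,\mathrm{d}x$ be elements of $E$.
\begin{enumerate}
\item We have $\langle\nabla_D\omega,\eta\rangle=\pm\sum_{Q\mapsto P}\Res_Q(ab\,\mathrm{d}x)$.
\item If $a$ is regular at the points over $P$, then $D(a)\,\mathrm{d}x$ lies in $E$ and equals $\nabla_D\omega$.
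\end{enumerate} \end{lemma}

\begin{proof} The completed local ring at $Q$ is $K[[u]]$, where $u^e=\beta(x-t)$ for some $\beta\in K^\times$. Since $D+\theta$ kills $x-t$, it sends $u$ to $uD(\beta)/(e\beta)$. This proves the first claim.

The derivation $D$ kills a local parameter at each $P_i$. The same calculation then shows that $D$ is regular at the points over $P_i$, and it is also regular wherever the cover is \'etale. So $D$ is a regular lift of our derivation of $K$ on $Y\setminus\pi^{-1}(P)$, and $D+\theta$ is a regular lift on a neighbourhood of $\pi^{-1}(P)$.

We compute the connection with these two lifts, as in \cite{KO}. The class $\nabla_D\omega$ is represented by the Lie derivatives $D(a)\,\mathrm{d}x$ and $D(a)\,\mathrm{d}x+\mathrm{d}a$ on the two open sets, together with the function $\omega(\theta)=a$ on their intersection. The residue description of Serre duality now gives (1). If $a$ is regular over $P$, we may subtract the coboundary of the cochain $(0,a)$. What remains is the global form $D(a)\,\mathrm{d}x$, which gives (2). \end{proof}

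\begin{theorem}\label{moving} If $p\geq m(2g+r-3)$, then $Y$ is $\mu$-ordinary at every character that is ramified at $P$. \end{theorem}

\begin{proof} The set of characters ramified at $P$ is closed under inverses and $p^{\text{th}}$ powers. By Proposition \ref{criterion}, it is enough to show that for each such $\chi$, every horizontal $U\subseteq H_\chi$ is transversal. Suppose that some $U$ is not, and take $S$ and $S'$ as in Lemma \ref{orthogonal}.

Fix $Q$ over $P$, and put $\alpha=\alpha_P(\chi)$, so that $0<\alpha<1$. For a nonzero form $\omega=a\,\mathrm{d}x$, define $\nu(\omega)=\ord_Q(a)/e$. As $\ord_Q(\mathrm{d}x)=e-1$, regular forms have $\nu>-1$. Hence $\nu$ takes values in $\{\alpha-1,\alpha,\alpha+1,\dots\}$ on $E_\chi$, and in $\{-\alpha,1-\alpha,2-\alpha,\dots\}$ on $E_{\chi^{-1}}$. On these eigenspaces it does not depend on the choice of $Q$.

Suppose that $\omega=a\,\mathrm{d}x\in S$ and $\eta=b\,\mathrm{d}x\in S'$ both have negative $\nu$. Then $ab$ is a function on $X$ with a simple pole at $P$. By Lemma \ref{local},
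$$\langle\nabla_D\omega,\eta\rangle=\pm|G|\Res_P(ab\,\mathrm{d}x)\neq0,$$
which contradicts Lemma \ref{orthogonal}. So $\nu$ is positive on all nonzero elements of $S$, or on all nonzero elements of $S'$. Replacing $(\chi,U)$ with $(\chi^{-1},U^\perp)$ if necessary, we may assume the former.

Choose a nonzero $\omega=a\,\mathrm{d}x\in S$ for which $n=\ord_Q(a)>0$ is least. The form $\omega$ vanishes to order $n+e-1$ at each of the $|G|/e$ points over $P$. Comparing with its degree, given by the Riemann--Hurwitz formula, we get
$$\frac{n}{e}\leq 2g-2+\sum_{i=1}^{r-1}\left(1-\frac{1}{e_i}\right)<2g+r-3.$$
The last inequality is strict because $r\geq2$, as the sum in Equation \ref{cw} is an integer. Since $e\leq m$, it follows that $0<n<p$.

By Lemma \ref{local}, the form $\nabla_D\omega=D(a)\,\mathrm{d}x$ lies in $E_\chi$. It also lies in $U$, and hence in $S$. Write $D(a)=(D+\theta)(a)-\theta(a)$. The first term has order at least $n$ at $Q$. For the second, with $u$ as in the proof of Lemma \ref{local}, we have
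$$\theta(u^n)=\frac{n}{e}\cdot\frac{u^n}{x-t}.$$
As $p\nmid n$, the function $\theta(a)$ has order exactly $n-e$. So $D(a)$ is nonzero of order $n-e$, contradicting the choice of $\omega$. \end{proof}

In particular, suppose that $X_0=\mathbb{P}^1$, that the cover is totally ramified at $P$, and that $p\geq m(r-3)$. Then $Y$ is $\mu$-ordinary however the other branch points are placed. Unlike in Theorem \ref{main}, some condition on $p$ is necessary here.

\begin{example} Let $p=3$, and consider the curve of genus four
$$y^2=(x^9-x)(x-t)=x^{10}-tx^9-x^2+tx.$$
One row of its Hasse--Witt matrix consists of the coefficients of $x^8$, $x^7$, $x^6$ and $x^5$, which all vanish. No smooth member of this family is ordinary, although for a double cover the $\mu$-ordinary polygon is the ordinary one. \end{example}

\section{Conclusion}

By Theorem \ref{main} and Equation \ref{cw}, the Newton polygon of a generic abelian cover can be read off from the genus of the base, the ramification data, and the residue of $p$ modulo $m$. There are no exceptional small primes.

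Commutativity of $G$ is essential, as Raynaud \cite{Ray} has constructed non-ordinary \'etale Galois covers of the generic curve of degree prime to $p$. For a representation of dimension greater than one, the product $\omega\eta$ in Proposition \ref{key} is replaced by a sum of products, and such a sum can vanish. It would be useful to know for which representations horizontal subspaces are nevertheless transversal.

Our two theorems also leave an intermediate range. One moving branch point is enough at large primes, and a versal family is enough at all primes. We do not know how many branch points must move at a given small prime.

\end{document}
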